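\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\cw}{cw}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Layered triangulations of Heegaard splittings\\ with optimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Morgan and Thompson (2023) gave an algorithm that turns a genus-$g$ Heegaard splitting into a one-vertex triangulation whose cutwidth, and hence treewidth, is at most $4g-2$.
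We present an algorithm with the same input whose output still has cutwidth at most $4g-2$, but has pathwidth and treewidth at most $2g$.
We then show that none of these bounds can be lowered for any $g\geqslant2$: if the splitting has sufficiently large Hempel distance, then every triangulation of the manifold has treewidth at least $2g$ and cutwidth at least $4g-2$.
For such splittings, the output of our algorithm minimises all three widths at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Heegaard splitting can be triangulated by stacking tetrahedra on the splitting surface, one for each move in a sequence of edge flips.
This construction is due to Jaco and Rubinstein~\cite{JR}, who called the results \emph{layered triangulations}.
A one-vertex triangulation of a genus-$g$ surface has $4g-2$ triangles, and Husz\'ar and Spreer~\cite[Theorem~1]{HS} deduced that a closed orientable $3$-manifold of Heegaard genus $g\geqslant1$ has a triangulation of cutwidth at most $4g-2$.
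He, Morgan and Thompson~\cite{HMT} gave an algorithm that attains this bound.
Given a layered handlebody with attaching circles of total weight $\tau$ on its boundary, it builds a one-vertex triangulation of the closed manifold in $O(g^2+g\tau)$ time.

The interest in such bounds comes from algorithms whose running time is linear in the number of tetrahedra but exponential in the \emph{treewidth}, such as the algorithm for Turaev--Viro invariants in~\cite{BMS}.
For treewidth, both~\cite{HS} and~\cite{HMT} obtain the bound $4g-2$ from the bound on cutwidth.

Our first contribution is an algorithm that lowers this to $2g$.
Treewidth counts tetrahedra rather than triangles, and a newly layered tetrahedron exposes two triangles.
If the exposed triangles stay paired up in this way, then they belong to only $2g-1$ tetrahedra.
An arbitrary sequence of flips destroys the pairing, so we choose the flips with more care.
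In outline, the algorithm is as follows.

\begin{algorithm}\label{alg:intro}
Input: a layered handlebody of genus $g\geqslant2$, with attaching circles on its boundary $S$.
\begin{enumerate}
\item Cut $S$ into a $4g$-gon that folds onto the spine of the handlebody, and tile this polygon by quadrilaterals.
\item Cut and paste the polygon until it folds onto a spine of the other handlebody.
\item Follow each cut and paste by layering, never breaking more than one quadrilateral at a time.
\item Fold up both ends of the resulting stack of tetrahedra.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Suppose a Heegaard splitting of genus $g\geqslant2$ of a closed orientable $3$-manifold $M$ is given by a layered handlebody with $n$ tetrahedra, together with attaching circles of total weight $\tau$.
Algorithm~\ref{alg:intro} returns a one-vertex triangulation of $M$ with cutwidth at most $4g-2$, and with pathwidth and treewidth at most $2g$.
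It runs in $O(gn+\tau\log g)$ time and uses $O((n+\tau)\log g)$ tetrahedra.
\end{theorem}

For a minimal layered handlebody we have $n=3g-2$, so the running time improves from $O(g^2+g\tau)$ to $O(g^2+\tau\log g)$.
On the other hand, our bound on the number of tetrahedra exceeds the bound $O(n+g+\tau)$ stated in~\cite{HMT} by a factor of $\log g$.
We also rebuild the input handlebody, so we do not treat the more general fillings considered there.

\subsection{Optimality}

Our second contribution is a matching lower bound.
It applies to all triangulations, whether or not they are layered or one-vertex.

\begin{theorem}\label{thm:lower}
For each $g\geqslant2$ there is a number $D(g)$ with the following property.
If a closed orientable $3$-manifold $M$ has a genus-$g$ Heegaard splitting of Hempel distance at least $D(g)$, then every triangulation of $M$ has treewidth at least $2g$ and cutwidth at least $4g-2$.
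\end{theorem}

Write $\tw(M)$, $\pw(M)$ and $\cw(M)$ for the least treewidth, pathwidth and cutwidth of a triangulation of $M$.
Hempel~\cite{Hempel} constructed splittings of arbitrarily large distance in every genus $g\geqslant2$, so the two theorems determine the worst case exactly.

\begin{corollary}\label{cor:exact}
Let $g\geqslant2$. Every closed orientable $3$-manifold $M$ with a genus-$g$ Heegaard splitting satisfies
\[
\tw(M)\leqslant\pw(M)\leqslant2g\qquad\text{and}\qquad\cw(M)\leqslant4g-2.
\]
All three inequalities are equalities when the splitting has distance at least $D(g)$.
\end{corollary}

Equality is also the typical case.
Maher~\cite{Maher} proved that the distance of a random Heegaard splitting, in the sense of Dunfield and Thurston, grows linearly with the length of the random walk.
For fixed $g$, the three equalities therefore hold with probability tending to one.

The closest earlier lower bounds are due to Husz\'ar, Spreer and Wagner~\cite{HSW}.
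They showed that an irreducible non-Haken manifold of Heegaard genus $g$ satisfies $g\leqslant18(\tw(M)+1)$ and $g\leqslant4(3\pw(M)+1)$.
As noted in~\cite{HS,HMT}, this makes the bound $4g-2$ optimal up to a constant factor.
Husz\'ar and Spreer~\cite{HSJSJ} also gave lower bounds for manifolds with complicated JSJ gluings.

To prove Theorem~\ref{thm:lower}, we show that every set of tetrahedra bounded by fewer than $4g-2$ triangles has a well-defined degree, which records whether it contains the bulk of the manifold, and that this degree is additive.
Choosing a large side for every small cut is the idea behind the tangles of Robertson and Seymour~\cite{RS}, which Lunel and de Mesmay~\cite{LdM} adapted to knots.
Here the choice comes from hyperbolic geometry.

\subsection{Outline of paper}
Section~\ref{sec:background} fixes notation.
Section~\ref{sec:tilings} explains how to cut and paste a polygon while keeping few tetrahedra exposed.
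We give the algorithm and prove Theorem~\ref{thm:upper} in Section~\ref{sec:algorithm}.
Section~\ref{sec:distance} establishes two properties of splittings of large distance, from which we deduce Theorem~\ref{thm:lower} in Section~\ref{sec:complexity}.

\section{Background}\label{sec:background}

Throughout, $M=V\cup_SW$ is a Heegaard splitting of genus $g\geqslant2$ of a closed orientable $3$-manifold.

\subsection{Triangulations and their widths}

As in~\cite{HMT}, a triangulation of $M$ consists of tetrahedra whose faces are affinely identified in pairs; it need not be simplicial.
Its \emph{dual graph} has a \emph{node} for each tetrahedron and an \emph{arc} for each identification.
This is a connected $4$-regular multigraph, and the widths of a triangulation are those of its dual graph.

A \emph{tree decomposition} assigns a \emph{bag} of nodes to each vertex of a tree, so that the ends of every arc share a bag, and the bags containing any given node form a non-empty subtree.
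The \emph{treewidth} is the least $k$ for which there is a tree decomposition with bags of size at most $k+1$.
Requiring the tree to be a path gives the \emph{pathwidth}.
The \emph{cutwidth} is the least $k$ for which the nodes can be ordered so that at most $k$ arcs leave each initial segment.

\subsection{Layered handlebodies}\label{sec:layered}

Fix a point $v\in S$.
A \emph{loop} is an essential simple closed curve through $v$, up to isotopy fixing $v$.
All our triangulations of $S$ have $v$ as their only vertex.
They have $4g-2$ triangles, and each edge lies between two distinct triangles, so each edge can be flipped.
A \emph{stack} is a sequence $T_0,\ldots,T_N$ of such triangulations, each obtained from the previous one by a flip.
The $j$th flip corresponds to a tetrahedron $\Delta_j$, with two bottom faces in $T_{j-1}$ and two top faces in $T_j$.

A \emph{reflection} is an orientation-reversing involution $\rho$ of $S$ whose fixed set is one loop.
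The surface $S/\rho$ has one boundary component, and the mapping cylinder $H_\rho$ of $S\to S/\rho$ is a thickening of it, hence a handlebody bounded by $S$.
We say that $\rho$ \emph{presents} $V$ if the identity of $S$ extends to a homeomorphism $H_\rho\to V$.
A triangulation is \emph{symmetric} for $\rho$ if it is invariant and has the fixed loop as an edge.
Its quotient is then a \emph{$g$-spine} in the sense of~\cite{JR}.

\begin{lemma}\label{lem:fold}
Let $T_0,\ldots,T_N$ be a stack in which every edge of $T_0$ is flipped at some time.
Suppose $T_0$ and $T_N$ are symmetric for reflections presenting $V$ and $W$, respectively.
Identifying the bottom faces of the stack by the first reflection, and the top faces by the second, gives a one-vertex triangulation of $M$.
\end{lemma}

\begin{proof}
Choose continuous functions $0=h_0\leqslant h_1\leqslant\cdots\leqslant h_N$ on $S$ such that $h_j>h_{j-1}$ exactly on the open quadrilateral of the $j$th flip.
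Then $\Delta_j$ is the region between the graphs of $h_{j-1}$ and $h_j$ over this quadrilateral.
Since $h_N$ vanishes only at $v$, the tetrahedra form $S\times[0,1]$ with $\{v\}\times[0,1]$ collapsed to a point.
Folding both ends of $S\times[0,1]$ gives $M$, and collapsing a tame arc in $M$ does not change its homeomorphism type.
\end{proof}

Our input is that of~\cite{HMT}.
The layered handlebody $V$ is given by its $g$-spine and its layerings, that is, by a stack of $n\geqslant3g-2$ flips that starts from a symmetric triangulation.
The attaching circles for $W$ are given as \emph{petals}.
These are $g$ loops that are disjoint away from $v$, null-homotopic in $W$, and independent in $H_1(S;\ZZ_2)$.
Petals that are edges of the top triangulation are marked as such.
The others are encoded by the \emph{weight} $w(e)$ of each edge $e$, which counts crossings with petals away from $v$; the sum of these weights is $\tau$.
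The weights determine the arcs in each triangle, and the encoding can be updated after a flip with a bounded number of arithmetic operations~\cite[Section~3]{HMT}.
As in~\cite{HMT}, we measure time in the word RAM model.

\subsection{Hempel distance}

The \emph{curve graph} of $S$ has a vertex for each isotopy class of essential simple closed curves, and two classes are adjacent if they have disjoint representatives.
Curves that cross $i\geqslant1$ times are at distance at most $2+2\log_2i$~\cite{Hempel}.
A \emph{meridian} of a handlebody is an essential curve in its boundary that bounds a disc in the handlebody.
The \emph{distance} $d(S)$ of the splitting is the distance between the meridians of $V$ and those of $W$.
If $d(S)\geqslant3$, then $M$ is hyperbolic, by~\cite{Hempel} and geometrisation.
We use two results of Scharlemann.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $d(S)\geqslant2$, and an essential curve on $S$ bounds an embedded disc in $M$ that is transverse to $S$, then this curve is a meridian of $V$ or $W$~\cite[Lemma~2.2]{Sch98}.
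\item\label{S2} Let $Q$ be a connected orientable incompressible surface, properly embedded in a handlebody, with $\chi(Q)\leqslant0$ and with non-empty boundary consisting of essential curves.
If $Q$ is not boundary-parallel, then each curve of $\partial Q$ is within distance $1-\chi(Q)$ of a meridian~\cite[Proposition~2.5]{Sch06}.
\end{enumerate}

\section{Tilings and schemas}\label{sec:tilings}

\subsection{Narrow stacks}

The \emph{owner} of a triangle in a stack is the tetrahedron that has it as a top face.

\begin{definition}
A stack is \emph{narrow} if its first $2g-1$ flips take place in quadrilaterals of $T_0$ with disjoint interiors, and for every $j\geqslant2g-1$ the triangles of $T_j$ have at most $2g$ different owners.
\end{definition}

\begin{lemma}\label{lem:width}
If the stack in Lemma~\ref{lem:fold} is narrow, then the resulting triangulation has pathwidth at most $2g$ and cutwidth at most $4g-2$.
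\end{lemma}

\begin{proof}
Take $\{\Delta_1,\ldots,\Delta_{2g-1}\}$ as the first bag.
Then, for each $j\geqslant2g$ in turn, take a bag consisting of $\Delta_j$ and the owners of the triangles of $T_{j-1}$.
The bags have size at most $2g+1$, and each tetrahedron lies in an interval of bags.
The bottom fold glues tetrahedra in the first bag, the top fold glues tetrahedra in the last bag, and the layering of $\Delta_j$ glues tetrahedra in the bag for $j$.
So this is a path decomposition.

For cutwidth, count the arcs leaving $\{\Delta_1,\ldots,\Delta_j\}$.
If $j\geqslant2g-1$, they pass through distinct triangles of $T_j$.
If $j<2g-1$, at most $2j$ of them pass through top faces, and each of the others ends at a different one of the $4g-2-2j$ triangles of $T_0$ not yet covered.
Either way there are at most $4g-2$.
\end{proof}

\subsection{Tilings}

A \emph{tiling} is a set of loops, disjoint away from $v$, that cuts $S$ into triangles and quadrilaterals.
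A tiling with $2g-1$ tiles is a \emph{quadrangulation}, and a tiling with $2g$ tiles has exactly two triangles.
A stack \emph{realises} a tiling if its top triangulation refines the tiling, and the two triangles in each quadrilateral have the same owner.
A \emph{polygon of tiles} is formed by gluing distinct tiles along some of their common edges, in the pattern of a tree.
Its sides may be identified in $S$, but we treat its sides and corners as distinct.

\begin{lemma}\label{lem:moves}
Suppose a narrow stack realises a tiling, and let $R$ be a polygon of $p$ tiles.
The stack can be extended, remaining narrow, to realise each of the following changes with $O(p)$ flips in $O(p)$ time.
\begin{enumerate}[(a)]
\item If the tiling is a quadrangulation, split a tile along either of its diagonals.
\item If the tiling is a quadrangulation, replace the tiles of $R$ by any other quadrangulation of $R$.
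\item If the tiling has exactly two triangles, both in $R$, replace the tiles of $R$ by some quadrangulation of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) needs at most one flip, inside the tile.

Next consider a polygon of two tiles, containing $q\leqslant4$ triangles.
To realise another tiling of it, flip inside it until the triangulation refines the new tiling, and then flip the diagonal of each new quadrilateral.
After each flip, two of the $q$ triangles belong to the latest tetrahedron, so these triangles have at most $q-1$ owners.
If the whole tiling had $t$ tiles, then there are at most $(t-2)+(q-1)$ owners in total.
This is at most $2g$ when $t=2g-1$, and also when $t=2g$ and $q\leqslant3$.

For~(b), fix a corner $x$ of $R$.
The \emph{fan} at $x$ is the quadrangulation whose diagonals all meet $x$.
In any other quadrangulation, some tile at $x$ has a side $e$ that is interior to $R$ and does not meet $x$.
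The two tiles along $e$ form a hexagon, and we replace $e$ by the long diagonal of this hexagon at $x$.
After fewer than $p$ such moves we reach the fan.
The moves are reversible, so we can go from the fan to any other quadrangulation.

For~(c), follow the path between the two triangles in the dual tree of $R$.
If the next tile is a quadrilateral, then it forms a pentagon with the first triangle.
Retile this pentagon so that the triangle contains the side through which the path leaves.
Once the triangles are adjacent, retile their union as a single quadrilateral.
\end{proof}

\subsection{Schemas and exchanges}

\begin{definition}
A \emph{schema} is a set $E$ of $2g$ loops, disjoint away from $v$, that cuts $S$ into a $4g$-gon $P(E)$.
Each loop of $E$ appears twice as a side.
If a diagonal $d$ of $P(E)$ separates the two copies of $e\in E$, then cutting along $d$ and gluing along $e$ gives a new schema, with $d$ in place of $e$.
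We call this an \emph{exchange}.
\end{definition}

Lemma~\ref{lem:moves} lets us follow an exchange with $O(g)$ flips.
To reduce this to $O(\log g)$, we store the sides of $P(E)$, in order, as the leaves of a height-balanced binary tree $\mathcal B$.
Such a tree has height $O(\log g)$, and can be split or concatenated in $O(\log g)$ time by working along paths from the root~\cite[Section~6.2.3]{Knuth}.

The leaves below a non-root vertex of $\mathcal B$ form an interval of sides, and the chord joining the ends of this interval is its \emph{base}.
The two children of the root share a base.
The bases triangulate $P(E)$, with one triangle for each internal vertex other than the root.
We build a quadrangulation from the leaves upwards.
Each internal non-root vertex may pass to its parent one \emph{spare} triangle, which has the base of that vertex as a side.
The triangle at such a vertex, together with the spares from its children, forms one of the following:
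\begin{itemize}
\item a triangle, which becomes the spare;
\item a quadrilateral, which becomes a tile; or
\item a pentagon, which we cut into a tile and a spare containing the base.
\end{itemize}
By parity, the root receives either no spares or two, and two spares form a final tile.
We call a quadrangulation built in this way \emph{adapted} to $\mathcal B$.
Each vertex creates at most one tile, and a path of tiles towards the central base moves upwards in $\mathcal B$.
So the dual tree of an adapted quadrangulation has diameter $O(\log g)$.

\begin{proposition}\label{prop:exchange}
Suppose a narrow stack realises a quadrangulation of $P(E)$ adapted to a balanced tree $\mathcal B$, and let $E'$ be obtained from $E$ by a given exchange.
In $O(\log g)$ time, and with $O(\log g)$ flips, we can extend it to a narrow stack that realises a quadrangulation of $P(E')$ adapted to a balanced tree $\mathcal B'$.
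\end{proposition}

\begin{proof}
Suppose the exchange replaces $e$ by $d$.
Split $\mathcal B$ at the ends of $d$ and at the ends of both copies of $e$.
Discard the copies of $e$, and concatenate the other pieces with two copies of $d$, in the new order, to obtain $\mathcal B'$.
All but $O(\log g)$ vertices of $\mathcal B$ and $\mathcal B'$ lie in subtrees that these operations leave intact.
We keep the tiles created in those subtrees.
The remaining tiles form a polygon $R$ of $O(\log g)$ tiles, which has both copies of $e$ as sides and $d$ as a diagonal.
Let $R'$ be obtained from $R$ by cutting along $d$ and gluing along $e$.

By Lemma~\ref{lem:moves}(b), retile $R$ as the fan at an end of $d$.
Now $d$ is an edge of the tiling or a diagonal of a tile; in the latter case, split that tile along $d$.
The tiles of $R$ now also tile $R'$.
If there are two triangles, remove them by applying Lemma~\ref{lem:moves}(c) to $R'$.
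Finally, apply the rule above at the $O(\log g)$ new vertices of $\mathcal B'$, and use Lemma~\ref{lem:moves}(b) to realise the resulting quadrangulation of $R'$.
\end{proof}

\section{The filling algorithm}\label{sec:algorithm}

\subsection{Overview}

Say that a schema $E$ \emph{presents} a handlebody if the mirror symmetry of $P(E)$ in some long diagonal, the \emph{axis}, induces a reflection of $S$ that presents this handlebody.
In that case, the triangulation of $P(E)$ by all diagonals at one end of the axis is symmetric.
Our task is to find exchanges leading from a schema that presents $V$ to one that presents $W$.

There are three subroutines.
The \emph{Layer-Reader} carries a schema from the spine of $V$ to the triangulation on which the petals are given.
The \emph{Petal-Inserter} brings the petals into the schema.
The \emph{Handle-Sorter} then puts the schema into a standard form.

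\subsection{Layer-Reader}

\begin{algorithm}[Layer-Reader]
Given the layered handlebody $V$:
\begin{enumerate}
\item Choose a spanning tree in the dual graph of the $g$-spine. Let $E$ consist of both lifts to $S$ of each of the $g$ interior edges that this tree does not cross.
\item Go through the $n$ flips of the input. Before flipping an edge $e\in E$, exchange it for an edge of the current triangulation that separates the two copies of $e$ in $P(E)$.
\end{enumerate}
\end{algorithm}

Cutting the $g$-spine along the $g$ chosen edges gives a polygon.
The first $P(E)$ is the double of this polygon along the boundary edge of the spine, so the first schema presents $V$.
The exchange in Step~2 exists because the two copies of $e$ lie in distinct triangles, and it can be found in $O(g)$ time.
At the end, $E$ consists of edges of the top triangulation of the input, so its total weight is at most $\tau$.

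\subsection{Petal-Inserter}

The next subroutine is a version for schemas of the arc surgery of Mosher~\cite{Mosher} and Hatcher~\cite{Hatcher}.
We take all loops in minimal position, for instance as geodesics in a complete finite-area hyperbolic metric on $S-v$.

\begin{algorithm}[Petal-Inserter]
While some petal $\gamma$ is not in $E$, follow $\gamma$ across $P(E)$ from a corner $x$ at which it starts.
\begin{enumerate}
\item If $\gamma$ reaches another corner without crossing a side, then bring $\gamma$ into $E$ in exchange for a loop that is not a petal.
\item Otherwise, let $e$ be the first side that it meets, and let $d_1$ and $d_2$ be the chords joining $x$ to the ends of this side. Exchange $e$ for whichever of $d_1$ and $d_2$ separates the two copies of $e$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:insert}
These exchanges exist. If $E$ initially has total weight at most $\tau$, then Step~1 runs at most $g$ times and Step~2 runs at most $\tau$ times.
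\end{proposition}

\begin{proof}
The class of a diagonal in $H_1(S;\ZZ_2)$ is the sum of the loops whose copies it separates.
Since the petals are independent, one of these loops in Step~1 is not a petal.
This step does not increase the total weight of $E$.

In Step~2, the first segment of $\gamma$ separates $d_1$ from $d_2$ in the triangle with sides $d_1,d_2,e$.
Every arc of a petal that enters this triangle through $d_1$ or $d_2$ must therefore leave through $e$, so
\[
w(d_1)+w(d_2)<w(e).
\]
In particular, neither $d_i$ is the other copy of $e$.
That copy lies beyond one of them, so the exchange exists, and it lowers the total weight of $E$.
Neither step removes a petal from $E$.
\end{proof}

\subsection{Handle-Sorter}

We now have a schema with $g$ distinguished loops that are null-homotopic in $W$; call these \emph{meridional}.
Read the sides of $P(E)$ as a cyclic word, with a bar for reversed orientation.
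A \emph{handle} is a subword $xc\bar x\bar c$ in which $c$ is meridional and $x$ is not.
The schema is \emph{standard} if its word consists of $g$ handles.
We use Brahana's normalisation~\cite{Brahana}, ordered so that it preserves the meridional condition.

\begin{algorithm}[Handle-Sorter]
While some non-meridional loop $a$ is not in a handle:
\begin{enumerate}
\item Find a loop $b$ whose copies alternate with those of $a$, and write the word as $aXbY\bar aZ\bar bU$.
\item Exchange $b$ for the chord $c=XbY$, and declare $c$ meridional. The word becomes $ac\bar aZY\bar cXU$.
\item Exchange $a$ for the chord $d=\bar aZY$. The word becomes $ZY\,\bar dcd\bar c\,XU$.
\end{enumerate}
If the chord in Step~2 or~3 is already a side, that step just renames it.
\end{algorithm}

\begin{proposition}\label{prop:sort}
The Handle-Sorter reaches a standard schema after at most $2g$ exchanges.
At most $3g$ further exchanges lead to a schema that presents $W$.
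All these exchanges can be found in $O(g^2)$ time.
\end{proposition}

\begin{proof}
Curves on $S$ that are null-homotopic in $W$ have algebraic intersection number zero.
So the meridional loops do not cross at $v$, and can be perturbed to $g$ disjoint, homologically independent meridians.
These bound discs that cut $W$ into a ball.
Hence every closed curve that avoids the meridional loops is null-homotopic in $W$.

For $e\in E$, let $e^*$ be the closed curve joining the midpoints of the two copies of $e$.
These curves form a basis of $H_1(S;\ZZ_2)$, so some $b^*$ crosses $a^*$ once.
This gives the loop $b$ in Step~1, and $b$ is not in a handle.
The curve $a^*$ is null-homotopic in $W$, so $b^*$ is not, and therefore $b$ is meridional.
Its replacement $c$ is freely homotopic to $a^*$, so we again have $g$ meridional loops.
Each round creates a handle and leaves the existing handles intact.
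This proves the first claim.

For the second, consider the model polygon with word
\[
u_1w_1\cdots u_gw_g\;\bar u_g\bar w_g\cdots\bar u_1\bar w_1 .
\]
All of its corners are identified, so it is a schema on a genus-$g$ surface.
The mirror symmetry that swaps the two halves of the word interchanges $u_i$ and $w_i$, and induces a reflection $\rho$.
Join the corner $u_iw_i$ to its mirror image by a diagonal.
In the quotient by $\rho$, this diagonal is a path followed by its reverse, so it is null-homotopic in $H_\rho$.
Its homology class is $u_i+w_i$.
These $g$ diagonals are therefore petals for $H_\rho$, and the model schema has total weight zero.
The Petal-Inserter and Handle-Sorter make it standard with at most $3g$ exchanges.

Now identify the two standard polygons.
The induced homeomorphism of surfaces matches their meridional loops, so it extends to a homeomorphism $H_\rho\to W$.
Performing the exchanges of the model in reverse gives a schema that presents $W$.
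Each of the $O(g)$ exchanges is found by scanning a word of length $4g$.
\end{proof}

\subsection{Full algorithm}

We can now state Algorithm~\ref{alg:intro} precisely.

\begin{algorithm}\label{alg:full}
Given a layered handlebody with petals, build a new stack as follows.
\begin{enumerate}
\item Let $E$ be the first schema of the Layer-Reader, and let $T_0$ be the triangulation of $P(E)$ by all diagonals at one end of the axis. Flip the diagonal of each tile of the fan at this corner.
\item For each edge of this quadrangulation of $S$ in turn, flip the edge twice, and then flip the diagonals of the tiles next to it.
\item Retile $P(E)$ by a quadrangulation adapted to a balanced tree.
\item Run the Layer-Reader, the Petal-Inserter, the Handle-Sorter and the further exchanges of Proposition~\ref{prop:sort}. Follow each exchange using Proposition~\ref{prop:exchange}.
\item Retile the last polygon as the fan at one end of its axis, and flip inside the tiles until all diagonals meet this corner.
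\item Fold both ends of the stack.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Step~1 gives a narrow stack realising a quadrangulation.
Each round of Step~2 involves only the triangles of at most two tiles, so the count in the proof of Lemma~\ref{lem:moves} shows that the stack stays narrow.
The round ends with the same quadrangulation realised.
After Step~2, every edge of $T_0$ has been flipped.
The later steps keep the stack narrow, by Lemma~\ref{lem:moves} and Proposition~\ref{prop:exchange}.
Lemmas~\ref{lem:fold} and~\ref{lem:width} now show that the output is a one-vertex triangulation of $M$ with the stated widths.

There are at most $n+\tau+6g$ exchanges, and the steps other than Step~4 use $O(g)$ flips.
Since $n\geqslant3g-2$, the output has $O((n+\tau)\log g)$ tetrahedra.

For the running time, it remains to find the exchanges of the Petal-Inserter quickly.
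When it starts, transfer the encoding of the petals from the input triangulation to the top of our stack.
Both triangulate $P(E)$, so this takes $O(g)$ flips.
From then on, update the encoding after every flip, and keep a list of the marked edges outside $E$ and of the triangles containing an end of an unmarked petal.
The dual tree of the triangulated polygon has diameter $O(\log g)$.
So we can follow a petal across the polygon, and locate its starting corner, in $O(\log g)$ time.
In Step~2 of the Petal-Inserter, we choose between $d_1$ and $d_2$ by comparing positions in $\mathcal B$, again in $O(\log g)$ time.
Step~1 takes $O(g)$ time and runs at most $g$ times.
The total is $O(gn+\tau\log g)$.
\end{proof}

\section{Splittings of large distance}\label{sec:distance}

From now on $d(S)\geqslant3$, and $M$ carries its hyperbolic metric.
A \emph{copy} of $S$ is a surface ambient isotopic to $S$.
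A \emph{core} is a connected graph in $M$ whose regular neighbourhood is bounded by a copy of $S$.
The exterior of a core is a handlebody, and the fundamental group of a core surjects onto $\pi_1(M)$.
We will show that, when $d(S)$ is large, surfaces of small genus cannot separate cores, and sets of bounded area cannot meet all cores.

Fix a sweepout $h\colon M\to[0,1]$.
The ends $h^{-1}(0)$ and $h^{-1}(1)$ are wedges of circles that are spines of $V$ and $W$.
The other levels $S_t=h^{-1}(t)$ are identified with $S$ by a product structure.

\subsection{Depth}

\begin{definition}
Let $c$ be an essential curve on a copy $\Sigma$ of $S$.
Its \emph{depth} is its distance, in the curve graph of $\Sigma$, from the meridians of the two handlebodies bounded by $\Sigma$.
It is \emph{deep} if its depth is at least $2g+2$.
Its \emph{type} is its isotopy class as a knot in $M$, with the framing given by $\Sigma$.
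\end{definition}

If $c$ is a curve of transverse intersection of $\Sigma$ with another surface, then both surfaces give $c$ the same framing.
The following lemma uses cut-and-paste arguments like those of Hartshorn~\cite{Hartshorn} and of Scharlemann and Tomova~\cite{ST}.

\begin{lemma}\label{lem:depth}
The depths of two deep curves of the same type differ by at most $2$.
\end{lemma}

\begin{proof}
After an isotopy, the two curves are a single component $c$ of the intersection of two transverse copies $\Sigma$ and $\Sigma'$.
An intersection curve that is essential in one of the surfaces has depth at least $2g+1$ there, since it does not cross $c$.
By~\ref{S1}, it is also essential in the other.
Since $M$ is irreducible and neither surface lies in a ball, the usual innermost disc isotopies remove all the inessential curves without moving the essential ones.

Continue to isotope $\Sigma'$ for as long as it is possible to remove some, but not all, of the intersection curves while fixing the rest.
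In each surface, the depths of the surviving curves are within $1$ of the original depth of $c$.
It suffices to show that a surviving curve has the same depth in both surfaces.

Let $H$ be a handlebody bounded by $\Sigma$, and let $Q'$ be a component of $\Sigma'\cap H$.
Then $2-2g\leqslant\chi(Q')\leqslant0$.
By~\ref{S1}, a compressing disc for $Q'$ in $H$ would give a meridian on $\Sigma'$ disjoint from $\partial Q'$, so $Q'$ is incompressible.
By~\ref{S2}, it is parallel to a subsurface $Q$ of $\Sigma$.
Any component inside the product region between them is parallel into $Q$~\cite[Corollary~3.2]{Waldhausen}, so we may choose $Q'$ such that this region contains no other component.
Pushing $Q'$ across the region removes exactly the curves $\partial Q'$.
Hence these are all the intersection curves, and $Q'=\Sigma'\cap H$.

Similarly, the rest of $\Sigma'$ is parallel to a subsurface $R$ of $\Sigma$ with $\partial R=\partial Q$.
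Either $R=Q$, or $R$ is the closure of $\Sigma-Q$.
If $R=Q$, then the two product regions form a handlebody $Q\times[-1,1]$ bounded by $\Sigma'$.
A non-separating arc of $Q$, multiplied by $[-1,1]$, gives a meridian that meets $\partial Q$ twice.
Then the curves of $\partial Q$ have depth at most $4<2g+1$ in $\Sigma'$, a contradiction.
In the other case, the product regions give an isotopy from $\Sigma'$ to $\Sigma$ that fixes the intersection curves, as required.
\end{proof}

\begin{corollary}\label{cor:count}
Let $J\geqslant1$, and let $c_0,\ldots,c_s$ be essential curves on $S$ with consecutive distances at most $J$.
Suppose $c_0$ is within distance $J$ of a meridian of $V$, and $c_s$ is within distance $J$ of a meridian of $W$.
If the deep curves in this sequence have at most $N$ types, then $d(S)\leqslant4g+4+2J(3N+1)$.
\end{corollary}

\begin{proof}
Let $p_i$ be the distance from $c_i$ to the meridians of $V$.
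If $p_i\leqslant d(S)/2$, then $p_i$ is the depth of $c_i$.
Suppose the inequality fails.
Then the sequence $0,p_0,\ldots,p_s$ has steps of size at most $J$ and ends above $d(S)/2$, so it takes at least $3N+1$ values between $2g+2$ and $d(S)/2$.
By Lemma~\ref{lem:depth}, each type accounts for at most three of these values.
\end{proof}

\subsection{Surfaces of small genus}

The next proof follows the spanning and splitting method of Johnson~\cite{Johnson}.

\begin{proposition}\label{prop:separate}
If $d(S)$ is sufficiently large in terms of $g$, then no connected closed embedded surface of genus less than $g$ separates two disjoint cores.
\end{proposition}

\begin{proof}
Suppose such a surface $F$ bounds a submanifold $A$.
Both $A$ and its complement contain copies of $S$.
So there is an isotopy $A_s$ of $A$, for $s\in[0,1]$, with $S_{1/2}$ in the interior of $A_0$ and disjoint from $A_1$.
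Write $F_s=\partial A_s$.
We take the isotopy to be generic~\cite{Cerf}.
Then each $F_s$ meets the two spines in finitely many points.
Away from the spines, $h|F_s$ has only Morse and birth--death critical points, with at most two on any level.

Suppose $S_t$ is transverse to $F_s$, and all the intersection curves are inessential in $S_t$.
Then $S_t-F_s$ has exactly one non-planar component.
Call $S_t$ \emph{inside} or \emph{outside} according to whether or not this component lies in $A_s$.
The values of $s$ with an inside level form a non-empty open set, as do those with an outside level.

These two sets are disjoint.
Otherwise, take the part of $F_s$ between an inside level and an outside level, and cap its boundary curves with the discs that they bound in those levels.
This gives a closed surface mapped into $S\times[0,1]$.
An arc joining the two non-planar components crosses it an odd number of times.
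So one of its components maps to $S$ with non-zero degree, which is impossible because its genus is less than $g$.

Hence there is an $s$ for which every level transverse to $F_s$ meets $F_s$ in a curve that is essential in that level.
Choose a small $\eta>0$ such that $S_\eta$ and $S_{1-\eta}$ are transverse to $F_s$, and contain meridians of $V$ and $W$, respectively, that miss $F_s$.
Select an essential intersection curve for each interval of regular values in $[\eta,1-\eta]$.
Consecutive curves are components of two smoothings of a level set with at most two singular points.
Their intersection number, and hence their distance, is at most a universal constant.

The selected curves are disjoint in $F_s$, and the deep ones are essential in $F_s$ by~\ref{S1}.
So the deep ones lie in at most $3g$ isotopy classes in $F_s$, and have at most $3g$ types.
Corollary~\ref{cor:count} now bounds $d(S)$.
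\end{proof}

\subsection{Sets of bounded area}

By \emph{area} we mean two-dimensional Hausdorff measure.

\begin{proposition}\label{prop:area}
If $d(S)$ is sufficiently large in terms of $g$ and $a$, then every compact set $X\subset M$ of area at most $a$ is disjoint from some core.
\end{proposition}

The proof uses a sweepout of bounded area, and a decomposition of $M$ into simple pieces.
The first of these is a known consequence of min-max theory; see, for example,~\cite{CGK}.

\begin{lemma}\label{lem:sweep}
There is a smooth family of diffeomorphisms $\psi_t$ of $M$, for $t\in[0,1]$, each isotopic to the identity, such that every $\psi_t(S_t)$ has area at most $4\pi g$.
\end{lemma}

\begin{proof}
By the Simon--Smith theorem and Ketover's genus bound~\cite[Theorems~1.1 and~1.2]{Ketover}, the infimum over such families of the largest area equals $\sum n_i\operatorname{area}(F_i)$, where the $F_i$ are closed minimal surfaces, the $n_i$ are positive integers, and $\sum n_ig_i\leqslant g$.
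Here $g_i$ is the genus of $F_i$ if $F_i$ is orientable, and is $(k_i-1)/2$ if $F_i$ has $k_i$ crosscaps.
Each $F_i$ has curvature at most $-1$, so $\operatorname{area}(F_i)\leqslant-2\pi\chi(F_i)<4\pi g_i$.
\end{proof}

The next lemma is also standard; compare Bowditch~\cite{Bowditch}.
We derive it from work of Breslin.

\begin{lemma}\label{lem:thick}
There is a universal constant $L$ such that $M$ contains a possibly empty family of disjoint solid tori, whose exterior $M_0$ has a smooth simplicial triangulation $\mathcal K$ with the following properties.
The subcomplex $\partial M_0$ is full, each vertex lies in at most $L$ simplices, and the barycentric coordinates are $L$-Lipschitz on each tetrahedron.
\end{lemma}

\begin{proof}
By the Margulis lemma, the closed geodesics shorter than a suitable universal constant have tubes of radius at least $2$ with two properties.
The tubes stay embedded and disjoint if their radii are increased by $1$, and the injectivity radius has a universal lower bound on the $1$-neighbourhood of their exterior.

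For each small $\nu>0$, Breslin~\cite{Breslin} constructs a geodesic Delaunay triangulation whose vertices are $\nu/50$-dense in the $\nu$-thick part, and whose tetrahedra in that part come from a compact set of non-degenerate shapes depending only on $\nu$.
For a universal choice of $\nu$, such tetrahedra cover the above neighbourhood.
Subdivide each of them edgewise into $q^3$ tetrahedra.
Near the boundary of each tube, interpolate the distance from the core geodesic linearly over the new tetrahedra.
This distance function has unit gradient and bounded Hessian there.
So, for a universal $q$, the interpolation is uniformly close to it and is strictly increasing along radial geodesics.
A generic level set is then a torus parallel to the boundary of the tube, and meets each tetrahedron in at most one normal disc.
It is isotopic to a subcomplex of the barycentric subdivision.
Remove the solid tori bounded by these subcomplexes, and subdivide barycentrically once more.
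\end{proof}

Let $\lambda_i$ be the barycentric coordinate of the vertex $i$ of $\mathcal K$.
For a vector $r=(r_i)$ with entries in $[0,\frac1{10}]$, put
\[
C_i(r)=\{x\in M_0:\lambda_i(x)+r_i\geqslant\lambda_j(x)+r_j\text{ for all }j\}.
\]
In each simplex, the functions $\lambda_i+r_i$ belonging to its vertices agree at a single interior point.
These points define a derived subdivision of $\mathcal K$, and the $C_i(r)$ are the corresponding dual cells.
In particular, different vectors $r$ give ambient isotopic decompositions.

We divide $M$ into \emph{blocks} of two kinds.
Each interior vertex $i$ gives the ball $C_i(r)$.
Each removed solid torus, together with the dual cells of the vertices on its boundary, gives a larger solid torus.
The solid torus blocks are pairwise disjoint, because $\partial M_0$ is full.
The boundaries of the blocks consist of dual $2$-cells, which we call \emph{walls}.
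The walls are bounded by dual $1$-cells, which we call \emph{seams}.
A ball has at most $L$ walls, a wall has at most $L$ seams, and a seam lies in at most three walls and three blocks.

Within a tetrahedron, a wall lies in a level set $\lambda_i-\lambda_j=r_j-r_i$, and a seam lies in the intersection of two such level sets.
Choose $r$ uniformly at random.
Applying the coarea inequality~\cite[2.10.25]{Federer} in each tetrahedron, we obtain a universal constant $C$ such that the following bounds hold on average, for any compact set $X$ of finite area and any piecewise smooth curve $\alpha$:
\begin{align}
\#(X\cap\text{seams})&\leqslant C\operatorname{area}(X),\label{eq:seams}\\
\operatorname{length}(X\cap\text{walls})&\leqslant C\operatorname{area}(X),\label{eq:walls}\\
\#(\alpha\cap\text{walls})&\leqslant C\operatorname{length}(\alpha).\label{eq:curve}
\end{align}

\begin{lemma}\label{lem:blocks}
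If $d(S)$ is sufficiently large in terms of $g$ and $m$, then every union of at most $m$ blocks is disjoint from some core.
\end{lemma}

\begin{proof}
Suppose every core meets the chosen blocks.
This assumption does not depend on $r$.
Let $\Theta(r)$ be the union of the boundaries of the chosen blocks.
In this proof, \emph{bounded} means bounded in terms of $g$ and $m$.

First, if a copy $\Sigma$ of $S$ is transverse to $\Theta(r)$, then the graph $\Sigma\cap\Theta(r)$ contains a simple closed curve that is essential in $\Sigma$.
Otherwise this graph lies in a union of disjoint discs in $\Sigma$.
A handlebody has a spine that can be isotoped into its boundary, so $\Sigma$ contains a core that misses these discs.
This core would lie inside one chosen block, which is impossible because $\pi_1(M)$ is not cyclic.

We now prove two claims about copies $\Sigma$ of area at most $4\pi g$.
For both, we may first make $\Sigma$ transverse to $\mathcal K$ by a perturbation that changes lengths by a factor close to $1$.
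By Sard's theorem, $\Sigma$ is then transverse to $\Theta(r)$ for almost all $r$.

\medskip\noindent
\emph{Claim 1. There are a bounded number $\ell$ and a list of boundedly many types, both independent of $\Sigma$, such that $\Sigma$ contains an essential curve of length less than $\ell$ whose type is on the list.}

By~\eqref{eq:seams},~\eqref{eq:walls} and Markov's inequality, we can choose $r$ so that $\Sigma\cap\Theta(r)$ has bounded length and meets the seams in at most $w$ points, where $w$ is bounded.
Take an essential curve $c$ in this graph.
It passes from one wall to another at most $w$ times, and its framing is given by the walls.
Since all the $\Theta(r)$ are isotopic, it suffices to bound the number of framed knots represented by such curves in one of them.

Suppose $c$ runs through a wall of a chosen ball.
There are at most $mL$ choices for this wall, and at most $2L$ choices for each subsequent seam and wall.
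Since walls are discs, these choices and the order of the crossing points along the seams determine the framed knot.
Otherwise, $c$ lies on the boundary of one of the chosen solid tori, and its isotopy class on this torus determines the framed knot.
Two arcs in a wall can be made to cross at most once, so any two such curves on the torus have intersection number at most $w^2$.
A set of slopes with this property has bounded size.
This proves Claim~1.

\medskip\noindent
\emph{Claim 2. There is a bounded number $J$ such that any two essential curves on $\Sigma$ of length less than $\ell$ are at distance at most $J$.}

By~\eqref{eq:curve}, we can choose $r$ so that both curves meet $\Theta(r)$ a bounded number of times.
An essential curve in $\Sigma\cap\Theta(r)$ is then at bounded distance from both.
This proves Claim~2.

\medskip
Apply these claims to the surfaces $\Sigma_t=\psi_t(S_t)$ of Lemma~\ref{lem:sweep}.
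Their identifications with $S$ preserve types.
The maps $\psi_t$ are uniformly Lipschitz, so for small $\eta$ there is a meridian of $V$ shorter than $\ell$ on $\Sigma_\eta$, and a meridian of $W$ shorter than $\ell$ on $\Sigma_{1-\eta}$.
The curve that Claim~1 provides at time $t$ remains shorter than $\ell$ on an open interval around $t$.
Cover $[\eta,1-\eta]$ by a finite chain of these intervals.
By Claim~2, the corresponding curves satisfy the hypotheses of Corollary~\ref{cor:count}, with $J$ and $N$ bounded.
Hence $d(S)$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
By~\eqref{eq:seams}, we can choose $r$ so that $X$ meets the seams in at most $Ca$ points.
Mark every block containing one of these points; this marks at most $4Ca$ blocks.
By Lemma~\ref{lem:blocks}, some core lies in the union $Z$ of the unmarked blocks.
The seams of the unmarked blocks form a graph that misses $X$, so this graph has a regular neighbourhood $Y$ that misses $X$.
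A regular neighbourhood of $Z$ is obtained from $Y$ by attaching $2$-handles and $3$-handles: a $2$-handle for each wall, a $3$-handle for each ball, and one of each for each solid torus.
By general position, we can isotope the core off all these handles, and hence into $Y$.
\end{proof}

\section{Triangulation complexity}\label{sec:complexity}

In this section we prove Theorem~\ref{thm:lower}.
Put $k=2g-1\geqslant3$ and $K=21(k+1)^3$.
Choose $D(g)\geqslant3$ so that, whenever $d(S)\geqslant D(g)$, Proposition~\ref{prop:separate} holds, and Proposition~\ref{prop:area} holds with $a=2\pi kK$.
Assume $d(S)\geqslant D(g)$, fix any triangulation of $M$, and let $U$ be its set of tetrahedra.

\subsection{Degrees of thin sets}

A subset $A\subseteq U$ is \emph{thin} if fewer than $2k=4g-2$ arcs of the dual graph leave $A$.
In particular, $U$ is thin, and so is every set that is left by at most four arcs.
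We write $\mathbf 1_A$ for the indicator function of $A$.

\begin{proposition}\label{prop:degree}
There is an integer $\mu(A)$ for each thin set $A$ such that:
\begin{enumerate}[(a)]
\item $\mu(U)=1$, and $\mu(\{\Delta\})=0$ for each tetrahedron $\Delta$;
\item if $\sum\pm\mathbf 1_{A_i}=0$ is a relation between thin sets with at most $K$ terms, then $\sum\pm\mu(A_i)=0$ with the same signs.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Thurston's straightening.
Lift the triangulation to the hyperboloid model of $\mathbb H^3$.
In a tetrahedron with vertices $x_i$, send the point with barycentric coordinates $(t_i)$ to the radial projection of $\sum t_ix_i$.
This descends to a map $f\colon M\to M$ homotopic to the identity.
The image of each triangle has area less than $\pi$.

Regard $A\subseteq U$ as an oriented $3$-chain.
Its boundary $\partial A$ consists of the triangles dual to the arcs leaving $A$.
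For $x\notin f(\partial A)$, let $\deg_x(A)$ be the class of $f(A)$ in $H_3(M,M-x)=\ZZ$.
This is locally constant in $x$, and linear in $\mathbf 1_A$.
If $A$ is thin, then by Proposition~\ref{prop:area} some core misses $f(\partial A)$.
Let $\mu(A)$ be the value of $\deg_x(A)$ along this core.

Suppose two cores $\Gamma_1$ and $\Gamma_2$ give different values.
Then they are disjoint.
In the exterior $M'$ of $\Gamma_1\cup\Gamma_2$, the class $z=[f(\partial A)]\in H_2(M')$ has non-zero intersection number with an arc joining the two cores.
Pair the sides of the triangles of $\partial A$ along each edge, with opposite orientations, to obtain a closed oriented surface.
A component with $t$ triangles has at least one vertex, so it has $-\chi\leqslant t/2-1$.
Since $A$ is thin, the singular Thurston norm of $z$ is less than $2g-2$.
Gabai~\cite[Corollary~6.18]{Gabai} proved that the singular and embedded Thurston norms of a compact oriented $3$-manifold agree.
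So $z$ is represented by an embedded surface whose components all have genus less than $g$.
One component has non-zero intersection number with the arc.
It separates $M$, because it lies in the exterior of $\Gamma_1$, which is a handlebody.
Hence it separates $\Gamma_1$ from $\Gamma_2$, contrary to Proposition~\ref{prop:separate}.
Thus $\mu(A)$ is well defined.

For~(b), the union of the sets $f(\partial A_i)$ has area at most $2\pi kK$.
So a single core computes all the $\mu(A_i)$, and linearity applies.
For~(a), we have $\mu(U)=\deg f=1$.
Given $\Delta$, choose a core that misses the images of its four faces.
The preimage of this core in $\mathbb H^3$ is connected and unbounded, and misses the frontier of a lift of the straightened tetrahedron.
It therefore misses the whole lift, and $\mu(\{\Delta\})=0$.
\end{proof}

\subsection{Cutwidth}

Suppose the tetrahedra can be ordered so that every initial segment is thin.
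Consecutive segments differ by one tetrahedron, so Proposition~\ref{prop:degree} gives $\mu=0$ for each segment in turn.
This contradicts $\mu(U)=1$.
Hence the cutwidth is at least $4g-2$.

\subsection{Treewidth}

Suppose the treewidth is at most $k$.
Proposition~\ref{prop:degree} shows that $|U|>k$.
So there is a tree decomposition in which every bag $B_x$ has exactly $k+1$ nodes, and adjacent bags share exactly $k$ nodes~\cite{Bodlaender}.
For adjacent vertices $x$ and $y$ of the tree, the \emph{branch} $A_{xy}$ consists of the nodes outside $B_x$ that lie in a bag on the $y$ side of the edge $xy$.
Each branch is non-empty, and every arc leaving it ends in $B_x\cap B_y$.
We have the partitions
\begin{equation}\label{eq:branches}
U=B_x\sqcup\bigsqcup_yA_{xy},\qquad
A_{xy}=(B_y-B_x)\sqcup\bigsqcup_{z\neq x}A_{yz},\qquad
U=A_{xy}\sqcup(B_x\cap B_y)\sqcup A_{yx}.
\end{equation}
Since the dual graph is connected and $4$-regular, each vertex of the tree has degree at most $4(k+1)$.

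A branch need not be thin, but it can be expressed using few thin sets.
Say that a set has \emph{cost} at most $c$ if its indicator function is a signed sum of at most $c$ indicator functions of thin sets.

\begin{lemma}\label{lem:cost}
Every branch has cost at most $5(k+1)^2$.
\end{lemma}

\begin{proof}
Call an edge $xy$ of the tree \emph{tight} if every node of $Z=B_x\cap B_y$ has two arcs to $A_{xy}$ and two arcs to $A_{yx}$.
Suppose first that $xy$ is not tight.
At most $4k$ arcs join $Z$ to these two branches.
So either $A_{xy}$ is thin, or $A_{xy}\cup Z$ is thin, or each branch receives exactly $2k$ arcs.
In the last case, some node of $Z$ has at least three arcs to $A_{xy}$, and adding this node to $A_{xy}$ gives a thin set.
In every case $A_{xy}$ has cost at most $k+1$.

A tight edge $xy$ accounts for $2k$ arcs from $B_x$ to $A_{xy}$.
Since $6k>4(k+1)$, at most two tight edges meet at any vertex, so the tight edges form disjoint paths.
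Let $x_0,\ldots,x_s$ be a maximal such path, and write
\[
L_j=A_{x_jx_{j-1}},\qquad Z_j=B_{x_{j-1}}\cap B_{x_j},\qquad R_j=A_{x_{j-1}x_j}.
\]
The other edges at $x_0$ are not tight, so by~\eqref{eq:branches} the cost of $L_1$ is at most $1+(4k+3)(k+1)$.

We claim that $(L_j-L_1)\cup Z_j$ can be coloured with $k$ colours so that no arc joins different colours, and each of $Z_1$ and $Z_j$ has one node of each colour.
For $j=1$ this holds because there are no arcs within $Z_1$.
In passing from $j$ to $j+1$, we must colour the non-empty set $R_j-R_{j+1}$.
Its coloured neighbours all lie in $Z_j$.
A node of $Z_j\cap Z_{j+1}$ has two arcs to $L_j$ and two to $R_{j+1}$, so it is not one of these neighbours.
If $Z_j=Z_{j+1}$, then no arc would leave $R_j-R_{j+1}$, contrary to connectedness.
So $Z_j-Z_{j+1}$ is a single node, and we give its colour to all of $R_j-R_{j+1}$.
This includes the single node of $Z_{j+1}-Z_j$, and the claim follows.

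Consider the nodes of one colour in $L_j-L_1$.
An arc leaving this set either joins the node of that colour in $Z_1$ to $L_1$, or joins $L_j$ to the node of that colour in $Z_j$.
There are at most four such arcs, so the set is thin.
Hence $L_j$ has cost at most $1+(4k+3)(k+1)+k=4(k+1)^2$.
Finally, $R_j=U-L_j-Z_j$ has cost at most $4(k+1)^2+k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have already proved the bound on cutwidth.
If the treewidth is at most $k$, fix an expression for each branch as in Lemma~\ref{lem:cost}, and let $\mu_{xy}$ be the corresponding signed sum of values of $\mu$.
Substituting these expressions into either of the first two partitions in~\eqref{eq:branches} gives a relation between thin sets with at most $20(k+1)^3+k+2\leqslant K$ terms.
Proposition~\ref{prop:degree} therefore gives
\[
1=\sum_y\mu_{xy}\qquad\text{and}\qquad\mu_{xy}=\sum_{z\neq x}\mu_{yz}.
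\]
By induction from the leaves of the tree, the second equation shows that every $\mu_{xy}$ is zero.
This contradicts the first.
So the treewidth is at least $k+1=2g$.
\end{proof}

\subsection{Remaining questions}

Two quantitative questions are left open.
First, we have not computed $D(g)$, and the count of types in Lemma~\ref{lem:blocks} gives a value that grows faster than any polynomial in $g$.
We do not know whether a linear function of $g$ would suffice.
Second, we do not know whether pathwidth $2g$ can always be achieved with $O(n+\tau)$ tetrahedra.

\end{document}
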